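\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ls}{\lesssim}
\newcommand{\ep}{\epsilon}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}

\title[Optimal continuum limits for periodic NLS]{Optimal continuum limits for periodic nonlinear Schr\"odinger equations in up to three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the standard finite difference scheme for the nonlinear Schr\"odinger equation on the three-dimensional torus converges in $L^2$ at the rate $\sqrt h$ for finite-energy data. This holds for every power up to and including the energy-critical quintic one. In two dimensions we reach below the energy space and obtain the rate $h^{s/2}$ for $H^s$ data, in the whole range (apart from its endpoint) of $s\le1$ in which the scheme is uniformly stable. The rates are optimal. The proof rests on Strichartz estimates on the periodic lattice with the sharp loss of derivatives, which we establish in all dimensions.
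\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{NLS}
i\partial_tu+\Delta u=\lambda F(u),\qquad F(z)=|z|^{p-1}z,
\end{equation}
on $\T^d=\R^d/2\pi\Z^d$, with $p>1$ and $\lambda=\pm1$. Let $h=\pi/M$ for an integer $M\ge4$, and let $\T_h^d=h\Z^d/2\pi\Z^d$. The finite difference method replaces \eqref{NLS} by the discrete equation (DNLS)
\begin{equation}\label{DNLS}
i\partial_tu_h+\Delta_hu_h=\lambda F(u_h),\qquad
\Delta_hf(x)=\sum_{j=1}^d\frac{f(x+he_j)+f(x-he_j)-2f(x)}{h^2},
\end{equation}
on $\T_h^d$. We compare the two equations in the same way as Hong, Kwak, Nakamura and Yang \cite{HKNY}.

\begin{definition}
For $f$ on $\T^d$, $g$ on $\T_h^d$, $x\in\T_h^d$ and $y\in[0,h)^d$, set
\[
d_hf(x)=\frac1{h^d}\int_{[0,h)^d}f(x+z)\,dz,\qquad
p_hg(x+y)=g(x)+\sum_{j=1}^d\frac{g(x+he_j)-g(x)}h\,y_j .
\]
If $U(t)$ and $U_h(t)$ are the flows of \eqref{NLS} and \eqref{DNLS}, the error of the scheme is
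\[
\cE_h(t;u_0)=\|p_hU_h(t)d_hu_0-U(t)u_0\|_{L^2(\T^d)} .
\]
\end{definition}

The main theorem of \cite{HKNY} is the bound $\cE_h(t;u_0)\le A\sqrt h\,e^{B|t|}$ for $d=2$ and $u_0\in H^1$, with any $p>1$ if $\lambda=1$ and with $p<3$ if $\lambda=-1$. The three-dimensional case was left open. Hong, Kwak and Yang \cite{HKY} later treated the defocusing cubic equation on three-dimensional lattices whose size grows as $h\to0$, and noted that a box of fixed size remained out of reach. On the circle, Choi \cite{C1} treated rough data, with $s>\frac13$ for the cubic equation. In \cite{C2} he obtained, again for the cubic equation on the circle, generically optimal rates with polynomial growth in time; there a Fourier filter is inserted in the equation when $s<1$. For the infinite lattice $h\Z^d$ see \cite{IZ,KLS,HY}. The rate $h^{s/2}$ appears there already in the work of Ignat and Zuazua \cite{IZ} on modified schemes.

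The difficulty is that the symbol of $\Delta_h$ is not convex. Its graph has degenerate points, and for $d\ge2$ it contains straight lines. The Strichartz estimates of \cite{HKNY} are obtained by adding up dispersive estimates over very short time intervals, and \cite[Remark 1.4]{HKNY} asks whether decoupling can do better. Our first result gives the exact loss in $L^q_{t,x}$, apart from the endpoint. The discrete norms are defined in Section \ref{sec:prelim}.

\begin{theorem}[Sharp Strichartz estimates]\label{thm:str}
Let $d\ge1$, $2<q\le\infty$ and
\[
\gamma(d,q)=\max\Big\{\frac{d+\lfloor d/2\rfloor}3\Big(\frac12-\frac1q\Big),\ \frac d2-\frac{d+2}q\Big\}.
\]
The inequality $\|e^{it\Delta_h}f\|_{L^q([0,1]\times\T_h^d)}\le C\|f\|_{H_h^\sigma}$ holds with $C$ independent of $h$ if $\sigma>\gamma(d,q)$, and it fails if $\sigma<\gamma(d,q)$.
\end{theorem}

For the nonlinear problem, put
\begin{equation}\label{sstar}
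\rho=\max\Big\{p-1,\frac{2(d+2)}d\Big\},\qquad s_*=\frac d2-\frac2\rho .
\end{equation}
Thus $s_*$ is the larger of the scaling exponent $s_c=\frac d2-\frac2{p-1}$ and the number $\frac16$, $\frac12$ or $\frac9{10}$, for $d=1$, $2$ or $3$ respectively. We work in the two cases
\begin{equation}\label{cases}
\begin{cases}
d\in\{1,2,3\},\quad s_*<s\le1&\text{(subcritical)},\\
d=3,\quad p=5,\quad s=1&\text{(energy-critical)}.
\end{cases}
\end{equation}
In either case each $u_0\in H^s(\T^d)$ has a unique maximal solution, on an interval $[0,T^*)$; see Appendix \ref{app}. The following is our main result.

\begin{theorem}[Continuum limits]\label{thm:main}
Assume \eqref{cases}, and let $\lambda=\pm1$, $u_0\in H^s(\T^d)$ and $T<T^*$. There is a constant $C$ such that, for all $h$,
\[
\sup_{0\le t\le T}\cE_h(t;u_0)\le Ch^{s/2}.
\]
In the subcritical case $C$ depends only on $d,p,s,T$ and $\sup_{[0,T]}\|U(t)u_0\|_{H^s}$.
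\end{theorem}

\begin{theorem}[Global convergence in the energy space]\label{thm:global}
Let $d\le3$ and $u_0\in H^1(\T^d)$.

\textup{(i)} Suppose that $\lambda=1$, with $p<5$ if $d=3$, or that $\lambda=-1$ and $p<1+\frac4d$. There are $A$ and $B$, depending only on $d$, $p$ and $\|u_0\|_{H^1}$, such that $\cE_h(t;u_0)\le A\sqrt h\,e^{B|t|}$ for all $h$ and all $t\in\R$.

\textup{(ii)} If $d=3$, $p=5$ and $\lambda=1$, then $\sup_{|t|\le T}\cE_h(t;u_0)\le C(u_0,T)\sqrt h$ for every $T<\infty$.
\end{theorem}

We call the scheme \emph{uniformly stable in $H^s$} if for every $R$ there are $\tau,C>0$, independent of $h$, such that $\|U_h(t)f-U_h(t)g\|_{L^2_h}\le C\|f-g\|_{L^2_h}$ whenever $0\le t\le\tau$ and $\|f\|_{H^s_h},\|g\|_{H^s_h}\le R$.

\begin{theorem}[Optimality]\label{thm:opt}
\textup{(i)} Assume \eqref{cases}, and let $0<\beta(h)=o(h^{s/2})$. There are $R,T>0$ such that the data $u_0$ with $\sup_{[0,T]}\cE_h(t;u_0)=O(\beta(h))$ form a meagre subset of the closed ball of radius $R$ in $H^s(\T^d)$.

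\textup{(ii)} Let $d=2$ and $0<s\le1$. The scheme is uniformly stable in $H^s$ if $s>s_*=\max\{\frac12,s_c\}$, and it is not if $s<s_*$.
\end{theorem}

The proof in \cite{HKNY} needs a uniform bound for $u_h$ in $L_t^{p-1}L_x^\infty$. We need such a bound only for the frequencies at which the symbol is convex. The remaining frequencies all have size $1/h$. We control them in $L^{\rho+2}_{t,x}$, where Theorem \ref{thm:str} loses no more than scaling dictates, up to $h^{-\ep}$. In the energy-critical case even this factor is not allowed, and we remove it by a bound for exponential sums with the lattice phase. We then carry the critical norm from one time step to the next by conservation of energy.

\begin{remark}
$(i)$ The main external input is the decoupling theorem of Bourgain and Demeter \cite{BD1}. The exponents for indefinite signature go back to \cite{BD2}, and dyadic decomposition around points of vanishing curvature is a standard device; see for instance \cite{BGLSX}. The removal of the $\ep$ follows the major and minor arc strategy of Bourgain \cite{B93} and Killip and Visan \cite{KV}. The use of Baire's theorem for the optimality of a continuum limit is taken from \cite{C2}.

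$(ii)$ We do not treat the nonlinear problem for $d\ge4$, and we do not claim that $\frac9{10}$ is optimal for $d=3$. For $d=2$ and $p\ge5$, and for $d=3$ and $\frac{13}3\le p<5$, Theorem \ref{thm:main} covers all $s_c<s\le1$. For $d=2$ and $p<5$ we do not know whether the scheme, although unstable, still converges for $s_c<s<\frac12$.
\end{remark}

Section \ref{sec:prelim} collects the tools. The linear estimates are proved in Section \ref{sec:str} and applied to DNLS in Section \ref{sec:bounds}. Section \ref{sec:limit} contains the proofs of Theorems \ref{thm:main} and \ref{thm:global}, and Section \ref{sec:opt} that of Theorem \ref{thm:opt}.

\section{Preliminaries}\label{sec:prelim}

Implicit constants never depend on $h$. We write $a=p-1$, and $\alpha=\frac12-\frac1q$ when the exponent $q$ is understood. We often use $|F(z)-F(z')|\ls(|z|^a+|z'|^a)|z-z'|$.

\subsection{Function spaces on the lattice}
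Let $\|f\|_{L^q_h}^q=h^d\sum_{x\in\T_h^d}|f(x)|^q$. We identify a function on $\T_h^d$ with the unique trigonometric polynomial that extends it and has spectrum in $\{-M,\dots,M-1\}^d$. The norm $\|f\|_{H^s_h}$ is the $H^s(\T^d)$ norm of this polynomial. Then $H^0_h=L^2_h$ and $\|f\|_{H^1_h}\sim\|f\|_{L^2_h}+\|\nabla_hf\|_{L^2_h}$, where $\nabla_h$ is the forward difference gradient. The symbol of $-\Delta_h$ is
\[
\Omega(k)=\sum_{j=1}^d\omega(k_j),\qquad\omega(\xi)=\frac2{h^2}(1-\cos h\xi).
\]
Let $P_{\le K}$ be the sharp projection to $|k|_\infty\le K$. Put $P_1=P_{\le1}$, and $P_K=P_{\le K}-P_{\le K/2}$ for $K=2,4,8,\dots$. With $K_h$ the largest power of two not exceeding $M/4$, we write $f^\lo=P_{\le K_h}f$ and $f^\hi=f-f^\lo$.

If $g$ has spectrum in $[-K,K]^d$, where $1\le K\le M$, then convolution with a de la Vall\'ee Poussin kernel gives
\begin{equation}\label{sampling}
\|g\|_{L^q_h}\ls\|g\|_{L^q(\T^d)},\qquad\|g\|_{L^\infty(\T^d)}\ls K^{d/q}\|g\|_{L^q(\T^d)} .
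\end{equation}
In particular, the Sobolev and Gagliardo--Nirenberg inequalities of $\T^d$ hold uniformly on $\T_h^d$. Equation \eqref{DNLS} conserves $\|u_h\|_{L^2_h}$, so its solutions are global. It also conserves
\[
E_h(f)=\frac12\|\nabla_hf\|_{L^2_h}^2+\frac\lambda{p+1}\|f\|_{L_h^{p+1}}^{p+1}.
\]

It is convenient to measure regularity by the differences $D_yf=f(\cdot+y)-f$. For $0<s\le1$ let
\[
\|f\|_{B^s}=\|f\|_{L^2}+\sup_{y\ne0}|y|^{-s}\|D_yf\|_{L^2},
\]
and define $B^s_h$ in the same way, with $L^2_h$ and $y\in h\Z^d$. In both settings $H^s\subset B^s$, $H^1=B^1$, and
\begin{equation}\label{interp}
\|f\|_{B^\sigma}\ls\|f\|_{L^2}^{1-\sigma/s}\|f\|_{B^s}^{\sigma/s}\qquad(0<\sigma<s).
\end{equation}
The operator $d_h$ is a contraction from $L^r$ to $L^r_h$ and commutes with lattice translations. Hence it is also a contraction from $B^s$ to $B^s_h$.

\subsection{Discretization}
We shall compare $u_h$ with $J_hu$, where $J_h=d_he^{h\Delta}$. This operator averages at the scale $\sqrt h$, and it has the contraction properties just stated for $d_h$.

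\begin{lemma}\label{lem:disc}
For $0<s\le1$ we have $\|p_hg\|_{L^2}\ls\|g\|_{L^2_h}$ and
\begin{gather}
\|p_hd_hf-f\|_{L^2}\ls h^s\|f\|_{B^s},\label{d1}\\
\|J_hf-d_hf\|_{L^2_h}+\|\Delta_hJ_hf-J_h\Delta f\|_{L^2_h}\ls h^{s/2}\|f\|_{B^s},\label{d2}\\
\|J_hF(f)-F(J_hf)\|_{L^2_h}\ls h^{s/2}\|f\|_{L^\infty}^a\|f\|_{B^s}.\label{d3}
\end{gather}
\end{lemma}

\begin{proof}
Let $g^\flat$ be the extension of $g$ which is constant on each cell $x+[0,h)^d$. Then $\|p_hg-g^\flat\|_{L^2}\le\sum_j\|D_{he_j}g\|_{L^2_h}$, and by Jensen's inequality
\[
\|f-(d_hf)^\flat\|_{L^2}^2\le h^{-d}\int_{[-h,h]^d}\|D_zf\|_{L^2}^2\,dz\ls h^{2s}\|f\|_{B^s}^2 .
\]
This gives the first claim and \eqref{d1}.

Let $G_h$ be the heat kernel of $\R^d$ at time $h$. Then
\[
\|(1-e^{h\Delta})f\|_{L^2}\le\int G_h(z)\|D_zf\|_{L^2}\,dz\ls h^{s/2}\|f\|_{B^s}.
\]
Moreover $\Delta_hJ_hf-J_h\Delta f=d_h(\Delta_h-\Delta)e^{h\Delta}f$, and
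\[
0\le(|k|^2-\Omega(k))e^{-h|k|^2}\le h^2|k|^4e^{-h|k|^2}\ls1-e^{-h|k|^2}.
\]
This proves \eqref{d2}.

For \eqref{d3}, note that $J_hf(x)$ is the mean of $f$ for a probability measure. Put $r(x)=J_h(|f-d_hf(x)|)(x)$. Both $J_hF(f)(x)$ and $F(J_hf(x))$ differ from $F(d_hf(x))$ by $O(\|f\|^a_{L^\infty}r(x))$. By Jensen's inequality again,
\[
\|r\|_{L^2_h}^2\le2\int G_h(z)\|D_zf\|_{L^2}^2\,dz+2\|f-(d_hf)^\flat\|_{L^2}^2\ls h^s\|f\|_{B^s}^2.\qedhere
\]
\end{proof}

\subsection{Decoupling and exponential sums}

\begin{theorem}[Bourgain--Demeter {\cite[Theorem 1.1 and Section 7]{BD1}}]\label{thm:BD}
Let $\phi\in C^3([0,1]^m)$ satisfy $C_0^{-1}\le\pm\nabla^2\phi\le C_0$ and $|\nabla^3\phi|\le C_0$, and let $R\ge1$ be an integer. Suppose that $G$ has Fourier support in $\{(\tau,\eta)\in\R\times[0,1]^m:|\tau-\phi(\eta)|\le C_0R^{-2}\}$. Then for $q\ge2$ and $\ep>0$,
\[
\|G\|_{L^q(\R^{1+m})}\ls_{m,q,C_0,\ep}R^{(m\alpha-2/q)_++\ep}\Big(\sum_Q\|G_Q\|_{L^q(\R^{1+m})}^2\Big)^{1/2}.
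\]
Here $Q$ runs over the partition of $[0,1]^m$ into cubes of side $1/R$, and $G_Q$ is the Fourier restriction of $G$ to $\R\times Q$.
\end{theorem}

As usual, the theorem passes to functions which are periodic in space: one multiplies by a slowly varying cutoff and takes a limit. We also use \emph{trivial decoupling}. If a frequency box is cut into $L$ congruent boxes, then the analogous inequality holds with constant $O(L^\alpha)$. This follows by using smooth multipliers and interpolating between $q=2$ and $q=\infty$.

We need the following classical facts; see \cite[Lemma 4.8, Theorems 5.9 and 5.11]{Ti}, \cite[Chapter VIII]{St} and \cite[Chapter 3]{Mo}. Here $\phi$ is real, and sums and integrals are over an interval of length at most $L$, where $L\ge1$.
\begin{itemize}
\item[(E1)] If $\phi'$ is monotone and $|\phi'|\le\frac{3\pi}2$, then $\sum e^{i\phi(k)}=\int e^{i\phi}+O(1)$.
\item[(E2)] If $|\phi^{(j)}|\ge\nu$ for some $j\ge2$, then $|\int e^{i\phi}|\ls_j\nu^{-1/j}$.
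\item[(E3)] If $\nu\le|\phi''|\le A\nu$, then $|\sum e^{i\phi(k)}|\ls AL\nu^{1/2}+\nu^{-1/2}$. If $\nu\le|\phi'''|\le A\nu$, then $|\sum e^{i\phi(k)}|\ls A^{1/2}L\nu^{1/6}+L^{1/2}\nu^{-1/6}$.
\item[(E4)] If $(b,m)=1$ and $|\frac t{2\pi}-\frac bm|\le m^{-2}$, then $|\sum e^{i(kx-tk^2)}|\ls Lm^{-1/2}+((L+m)\log2m)^{1/2}$. Also $|\sum_{j\bmod m}e^{2\pi i(lj-bj^2)/m}|\le\sqrt{2m}$ for every integer $l$.
\end{itemize}

\section{Sharp Strichartz estimates on the lattice}\label{sec:str}

In this section all time norms are taken over $[0,1]$, unless otherwise stated.

\subsection{Proof of Theorem \ref{thm:str}}

\begin{proposition}\label{prop:str}
Let $q>2$, $\ep>0$, and let $K\le M/4$ be dyadic. Then
\begin{align}
\|e^{it\Delta_h}P_{\le K}f\|_{L^q_tL^q_h}&\ls K^{(d\alpha-2/q)_++\ep}\|f\|_{L^2_h},\label{low}\\
\|e^{it\Delta_h}P_{\le K}f\|_{L^q_tL^\infty_h}&\ls K^{d/2-2/q+\ep}\|f\|_{L^2_h}\qquad\text{if }q\ge\tfrac{2(d+2)}d,\label{lowinf}\\
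\|e^{it\Delta_h}f\|_{L^q_tL^q_h}&\ls h^{-\gamma(d,q)-\ep}\|f\|_{L^2_h}.\label{top}
\end{align}
\end{proposition}

\begin{proof}
Fix a Schwartz function $\chi$ with $|\chi|\ge1$ on $[0,1]$ and with Fourier support in $[-1,1]$. For a set $Q$ of frequencies let
\[
G_Q(t,x)=\chi(t)\sum_{k\in Q}\hat f(k)e^{i(k\cdot x-t\Omega(k))},
\]
and let $\|\cdot\|_q$ be the norm of $L^q(\R\times\T^d)$. By \eqref{sampling} it is enough to estimate these norms. Interpolation between $q=2$ and $q=\infty$ gives
\begin{equation}\label{bern}
\|G_Q\|_q\ls(\#Q)^\alpha\|\hat f\|_{\ell^2(Q)}.
\end{equation}
On $[-K,K]$ we have $\omega''\sim1$ and $|\omega'''|\ls1/K$. After rescaling, Theorem \ref{thm:BD} with $R=2K$ decouples $[-K,K]^d$ into unit cubes. With \eqref{bern} and \eqref{sampling} this gives \eqref{low} and \eqref{lowinf}.

We prove \eqref{top} in three steps. Put $N=1/h$.

\emph{Step 1. Localizing the curvature.} We cover $[-M,M]$ by $O(\log M)$ intervals of the following kind. Each has length $nw$, where $n\le N$ is a power of two and $w=(N/n)^{1/3}$. On this interval
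\begin{equation}\label{curv}
|\omega''|\ls w^{-2},\qquad\text{and}\qquad|\omega''|\sim w^{-2}\ \text{ if }n>1.
\end{equation}
Indeed, $|\omega''|\sim r/N$ at distance $r$ from the nearest zero of $\omega''$. If $r\le8N^{1/3}$, we use $n=1$. Otherwise we choose $n$ so that $nw=n^{2/3}N^{1/3}$ lies in $[r/4,r/2]$, and then $r/N\sim w^{-2}$. For each $n$, a bounded number of intervals suffices.

At the cost of a power of $\log M$, we may now assume that $\hat f$ is supported in a product $I_1\times\dots\times I_d$ of such intervals, with parameters $n_i,w_i$ and $n_1\ge\dots\ge n_d$. Put $n_0=N$, $n_{d+1}=1$ and $R_j=n_j/n_{j+1}$. For a power of two $\nu$, cut each $I_i$ into pieces of length $\min\{\nu,n_i\}w_i$, and call the products of these pieces \emph{$\nu$-boxes}. By \eqref{curv}, $\omega$ is affine up to an error $O(\nu^2)$ on each side of a $\nu$-box.

\emph{Step 2. From $n_j$-boxes to $n_{j+1}$-boxes.} Let $1\le j\le d$ and let $Q$ be an $n_j$-box. We claim that
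\begin{equation}\label{step}
\|G_Q\|_q\ls R_j^{\max\{\lfloor j/2\rfloor\alpha,\ j\alpha-2/q\}+\ep}\Big(\sum_{Q'\subset Q}\|G_{Q'}\|_q^2\Big)^{1/2},
\end{equation}
where $Q'$ runs over $n_{j+1}$-boxes. These arise by cutting each of the first $j$ sides of $Q$ into $R_j$ pieces. We may assume that $R_j>1$. Then $n_i>1$ for $i\le j$, so $\omega''$ has a fixed sign on $I_i$. Choose $m\ge j/2$ of these indices for which the sign is the same, and call them active.

We first cut the other $j-m$ sides by trivial decoupling, at the cost $R_j^{(j-m)\alpha}$. After this, $\omega$ is affine up to $O(n_{j+1}^2)$ on every inactive side. A modulation in $t$ and a change of variables $x_i\mapsto x_i+v_it$ remove the affine parts and preserve all the norms. Now freeze the inactive variables. The resulting function has its spectrum within $O(n_{j+1}^2)$ of the graph of $-\sum_{i\text{ active}}\omega(k_i)$.

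Rescale by $k_i=k_i^0+n_jw_i\eta_i$, and divide the time frequency by $n_j^2$. The functions $\phi_i(\eta)=n_j^{-2}\omega(k_i^0+n_jw_i\eta)$ satisfy
\[
|\phi_i''|\sim1,\qquad|\phi_i'''|\ls n_jw_i^3/N=n_j/n_i\le1
\]
on $[0,1]$, and the thickness becomes $O(R_j^{-2})$. So Theorem \ref{thm:BD} cuts the active sides at the cost $R_j^{(m\alpha-2/q)_++\ep}$. We integrate in the inactive variables by Minkowski's inequality. Since $j-m\le\lfloor j/2\rfloor$, this proves \eqref{step}.

\emph{Step 3. Conclusion.} Apply \eqref{step} for $j=1,\dots,d$, and then apply \eqref{bern} on each $1$-box. The number of frequencies in a $1$-box is at most a constant times $\prod_{i=1}^dw_i=\prod_{j=0}^dR_j^{(d-j)/3}$. Since $R_j\ge1$ and $\prod_{j=0}^dR_j=N$, the total loss is at most $N^{\gamma+\ep}$, where
\[
\gamma=\max_{0\le j\le d}\ \max\Big\{\Big(\Big\lfloor\frac j2\Big\rfloor+\frac{d-j}3\Big)\alpha,\ \Big(j+\frac{d-j}3\Big)\alpha-\frac2q\Big\}.
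\]
The first expression is largest for $j=2\lfloor d/2\rfloor$ and the second for $j=d$. Hence $\gamma=\gamma(d,q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:str}]
If $\sigma>\gamma(d,q)$, apply \eqref{low} to the dyadic pieces of $f^\lo$ and \eqref{top} to $f^\hi$.

For the converse we may assume that $\sigma\ge0$, so that $\|f\|_{H^\sigma_h}\ls N^\sigma\|f\|_{L^2_h}$. It suffices to find $f$ for which the ratio $\|e^{it\Delta_h}f\|_{L^q_tL^q_h}/\|f\|_{L^2_h}$ is $\gtrsim N^{\gamma(d,q)}$. If $\hat f\equiv1$, then $|e^{it\Delta_h}f(0)|\gtrsim N^d$ for $0\le t\le ch^2$. This gives the ratio $N^{d/2-(d+2)/q}$.

Next, on $\T_h^2$ define
\begin{equation}\label{stripe}
g(hm_1,hm_2)=(-1)^{m_1}\mathbf 1_{\{m_1\equiv m_2\bmod2M\}}.
\end{equation}
The values of $g$ at the four neighbours of any point add up to zero, so $\Delta_hg=-4h^{-2}g$. Therefore $\|e^{it\Delta_h}g\|_{L^q_h}\sim N^\alpha\|g\|_{L^2_h}$ for all $t$.

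Finally, on $\T_h$ let $g_1=\sum_{0\le l\le cN^{1/3}}e^{i(k_0+l)x}$, where $k_0=\lfloor M/2\rfloor$ and $c$ is small. For these frequencies $\omega(k_0+l)=\omega(k_0)+l\omega'(k_0)+O(c^2)$. Hence $|e^{it\Delta_h}g_1(x)|\gtrsim N^{1/3}$ if $|x-t\omega'(k_0)|\le N^{-1/3}$ and $0\le t\le1$. Thus $\|e^{it\Delta_h}g_1\|_{L^q_h}\gtrsim N^{\alpha/3}\|g_1\|_{L^2_h}$ for $0\le t\le1$.

The tensor product of $\lfloor d/2\rfloor$ copies of $g$, with one copy of $g_1$ if $d$ is odd, gives the ratio $N^{(d+\lfloor d/2\rfloor)\alpha/3}$.
\end{proof}

\subsection{Scale-invariant estimates in three dimensions}

\begin{proposition}\label{prop:crit}
If $d=3$, then
\[
\|e^{it\Delta_h}f\|_{L^6_tL^6_h}\ls h^{-2/3}\|f\|_{L^2_h}\qquad\text{and}\qquad\|e^{it\Delta_h}f^\lo\|_{L^4_tL^\infty_h}\ls\|f\|_{H^1_h}.
\]
\end{proposition}

The proof uses a bound for the one-dimensional kernel. For an integer $1\le K\le M$ let
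\[
S(t)=\sup_{x}\Big|\sum_{|k|\le K}e^{i(kx-t\omega(k))}\Big|,\qquad
S_0(t)=\sup_{m\ge1,\ |b|\le m}\frac K{\sqrt m\,(1+K^2|t-2\pi b/m|)^{1/4}} .
\]
Bounding the supremum by a sum, we see that
\begin{equation}\label{S0}
\int_\R S_0^r\,dt\ls K^{r-2}\sum_{m\ge1}m^{1-r/2}\ls K^{r-2}\qquad\text{for }r>4.
\end{equation}

\begin{lemma}\label{lem:sum}
For $|t|\le1$ we have $S(t)\ls S_0(t)+K^{1-\eta}$, where $\eta=\frac1{300}$.
\end{lemma}

\begin{proof}
We may assume that $K$ is large. Put $\Lambda=h^2K^4$.

\emph{Case 1: $\Lambda\le K^{1/20}$.} By Dirichlet's theorem, $t=2\pi b/m+\beta$ with $(b,m)=1$, $m\le K^{9/5}$ and $|\beta|\le2\pi m^{-1}K^{-9/5}$. The function $e^{it(\xi^2-\omega(\xi))}$ has variation $O(\Lambda)$ on $[-K,K]$. If $m>K^{1/5}$, then (E4) and summation by parts give $S(t)\ls K^{19/20}\log K$.

Let $m\le K^{1/5}$. Write $x=2\pi l/m+y$ with $l\in\Z$ and $|y|\le\pi/m$, and put
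\[
\phi(\xi)=y\xi-\beta\xi^2+t(\xi^2-\omega(\xi)).
\]
Then $kx-t\omega(k)=2\pi(lk-bk^2)/m+\phi(k)$. On $[-K,K]$ we have $m|\phi'|\le\pi+O(K^{-3/4})$, and $\phi'$ has at most three intervals of monotonicity. Applying (E1) on each residue class modulo $m$, and then (E4), we bound the sum by
\[
Cm^{-1/2}\Big|\int_{-K}^Ke^{i\phi(\xi)}d\xi\Big|+Cm .
\]
Now $\phi''=-2\beta+2t(1-\cos h\xi)$, and $hK\le1$. If $|\beta|\ge|t|h^2K^2$, then $|\phi''|\ge|\beta|$. Otherwise $|\phi''''|\ge|t|h^2\ge|\beta|K^{-2}$. In both cases (E2) and the trivial bound show that the integral is $O(K(1+K^2|\beta|)^{-1/4})$. Hence $S(t)\ls S_0(t)+K^{1/5}$.

\emph{Case 2: $\Lambda>K^{1/20}$.} Let $\phi(\xi)=x\xi-t\omega(\xi)$ with $|x|\le\pi$. Suppose first that $|t|\le1/(2K)$. Then $|\phi'|\le\pi+1$, so by (E1) the sum equals the integral up to $O(1)$. Where $|\cos h\xi|\ge\frac12$ we have $|\phi''|\ge|t|$. The remaining part of $[-K,K]$ is empty unless $hK\ge1$, and on it $|\phi'''|\ge|t|h\ge|t|/K$. By (E2),
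\[
S(t)\ls1+K(1+K^2|t|)^{-1/3}\le1+S_0(t).
\]

Now let $|t|>1/(2K)$, and put $\mu=K^{-1/100}$. Discard the $O(\mu K)$ integers within distance $\mu K$ of $\{0,\pm M/2,\pm M\}$. What remains is a bounded number of intervals, on which
\[
\mu|t|\ls|\phi''|\ls|t|,\qquad\mu|t|h^2K\ls|\phi'''|\ls|t|h^2K .
\]
If $|t|\le K^{-1/50}$, the first part of (E3) bounds the sum by a multiple of $K(|t|/\mu)^{1/2}+(\mu|t|)^{-1/2}\ls K^{1-1/200}$. If $|t|>K^{-1/50}$, then $\nu=\mu|t|h^2K=\mu|t|\Lambda K^{-3}$ satisfies $K^{-3+1/50}\le\nu\ls K^{-1}$. The second part of (E3) then gives the bound $\mu^{-1/2}K\nu^{1/6}+K^{1/2}\nu^{-1/6}\ls K^{1-1/300}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:crit}]
Let $V(t)=e^{it\Delta_h}P_{\le K}$. Its kernel is $O((1+S(t))^3)$ and it is bounded on $L^2_h$. Hence its norm from $L^{r'}_h$ to $L^r_h$ is $O((1+S(t))^{3(1-2/r)})$. Consider the $TT^*$ operator
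\[
WG(t)=\int_0^1V(t-t')G(t')\,dt',
\]
and write $\|W\|_{q,r}$ for its norm from $L^{q'}_tL^{r'}_h$ to $L^q_tL^r_h$. Put $\kappa(q,r)=3-\frac6r-\frac4q$. Split $W=W_1+W_2$, where $W_1$ is the contribution of the set where $S_0(t-t')>K^{1-\eta}$. By Lemma \ref{lem:sum}, Young's inequality in time and \eqref{S0},
\begin{equation}\label{W}
\|W_1\|_{q,r}\ls K^{\kappa(q,r)}\quad\text{if }3q\big(\tfrac12-\tfrac1r\big)>4,\qquad\qquad
\|W_2\|_{\infty,\infty}\ls K^{3-3\eta}.
\end{equation}

Take $(q_0,r_0)=(5,5)$ with $K=M$, or $(q_0,r_0)=(\frac{10}3,\infty)$ with dyadic $K\le M/4$. Both pairs satisfy the condition in \eqref{W}. Since $\gamma(3,5)=\frac12$, Proposition \ref{prop:str} gives $\|W\|_{q_0,r_0}\ls K^{\kappa(q_0,r_0)+\ep}$ in both cases. The same bound therefore holds for $W_2=W-W_1$. We interpolate it with the second estimate in \eqref{W} and take $\ep$ small. This gives $\|W_2\|_{q,r}\ls K^{\kappa(q,r)}$ for $(q,r)=(q_0/\vartheta,r_0/\vartheta)$ and $0<\vartheta<1$. By \eqref{W}, the operator $W_1$ obeys this bound too.

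In the first case we take $(q,r)=(6,6)$ and obtain the $L^6$ estimate. In the second case we obtain
\[
\|e^{it\Delta_h}P_Kf\|_{L^q_tL^\infty_h}\ls K^{\frac12-\frac2q}c_K\qquad\big(q>\tfrac{10}3,\ K\le K_h\big),
\]
where $c_K=K\|P_Kf\|_{L^2_h}$. We sum over $K$ as in \cite[Lemma 3.1]{CKSTT}. Expand the fourth power and apply H\"older's inequality, with $q=\frac{40}9$ for the lowest frequency, $q=\frac{40}{11}$ for the highest, and $q=4$ for the other two. Then
\[
\|e^{it\Delta_h}f^\lo\|_{L^4_tL^\infty_h}^4\ls\sum_{K_1\le K_2\le K_3\le K_4}\Big(\frac{K_1}{K_4}\Big)^{1/20}c_{K_1}c_{K_2}c_{K_3}c_{K_4}\ls\sum_Kc_K^4\ls\|f\|_{H^1_h}^4.\qedhere
\]
\end{proof}

\section{Uniform bounds for DNLS}\label{sec:bounds}

From now on we assume \eqref{cases}, and $I=[t_0,t_1]$ denotes an interval of length at most one.

\subsection{The norms}
In the subcritical case fix $s_*<s_1<\sigma<s$. In the critical case put $s_1=\sigma=1$; here $\rho=4$. Let
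\[
q=\rho+2,\qquad\Gamma=h^{-\rho s_1/q}.
\]
For $d=1,2,3$ we have $q\ge8,6,\frac{16}3$ respectively. In this range $\gamma(d,q)=\frac d2-\frac{d+2}q=\rho s_*/q$. So in both cases Propositions \ref{prop:str} and \ref{prop:crit} give
\begin{equation}\label{lin}
\|e^{it\Delta_h}f\|_{L^q_tL^q_h}\ls\Gamma\|f\|_{L^2_h},\qquad
\|e^{it\Delta_h}P_Kf\|_{L^\rho_tL^\infty_h}\ls K^{s_1}\|f\|_{L^2_h}\quad(K\le K_h)
\end{equation}
on every interval $I$. Define
\begin{align*}
\|G\|_{\cN(I)}&=\inf_{G=G_1+G_2}\Big(\|G_1\|_{L^1(I;L^2_h)}+\Gamma\|G_2\|_{L^{q'}(I;L^{q'}_h)}\Big),\\
\|w\|_{X(I)}&=\|w(t_0)\|_{L^2_h}+\|(i\partial_t+\Delta_h)w\|_{\cN(I)},\\
\|w\|_{X^r(I)}&=\|w\|_{X(I)}+\sup_{0\ne y\in h\Z^d}|y|^{-r}\|D_yw\|_{X(I)}\qquad(0<r\le1),\\
\|w\|_{Z(I)}&=\|w^\lo\|_{L^\rho(I;L^\infty_h)}+\Gamma^{2/\rho}\|w^\hi\|_{L^q(I;L^q_h)}.
\end{align*}
The norm of $\cN(I)$ is monotone in $|G|$, and all four norms are invariant under lattice translations.

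We shall use the following transfer principle. If $\mathsf m$ is a Fourier multiplier, $\varrho\ge2$, and $\|\mathsf m\,e^{it\Delta_h}f\|_{L^\varrho(I;L^r_h)}\le C_0\|f\|_{L^2_h}$ for all $f$, then
\begin{equation}\label{transfer}
\|\mathsf m\,w\|_{L^\varrho(I;L^r_h)}\ls C_0\|w\|_{X(I)}.
\end{equation}
To see this, use Duhamel's formula. The term $G_1$ is handled by Minkowski's inequality. The term $G_2$ is handled by the dual of the first estimate in \eqref{lin} and the Christ--Kiselev lemma \cite{CK}, which allows one to restrict the time integral to $t'<t$ because $q'<\varrho$. In particular,
\[
\|w\|_{L^\infty(I;L^2_h)}+\Gamma^{-1}\|w\|_{L^q(I;L^q_h)}\ls\|w\|_{X(I)},\qquad\|w\|_{L^\infty(I;B^r_h)}\ls\|w\|_{X^r(I)}.
\]

\begin{lemma}\label{lem:pot}
We have $\||v|^aw\|_{\cN(I)}\ls\big(|I|+\|v\|_{Z(I)}^\rho\big)\|w\|_{X(I)}$.
\end{lemma}

\begin{proof}
Since $a\le\rho$, we have $|v|^a\ls1+\|v^\lo\|_{L^\infty_h}^\rho+|v^\hi|^\rho$. The first two terms, multiplied by $w$, are estimated in $L^1_tL^2_h$. For the third we use $(\rho+1)/q=1/q'$:
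\[
\Gamma\||v^\hi|^\rho w\|_{L^{q'}_tL^{q'}_h}\le\Gamma\|v^\hi\|_{L^q_tL^q_h}^\rho\|w\|_{L^q_tL^q_h}\ls\Gamma^2\|v^\hi\|_{L^q_tL^q_h}^\rho\|w\|_{X(I)}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:Z}
We have $\|w\|_{Z(I)}\ls|I|^\theta\|w\|_{X^\sigma(I)}$, where $\theta>0$ in the subcritical case and $\theta=0$ in the critical case.
\end{lemma}

\begin{proof}
For dyadic $2\le K\le2M$ let $y_K=h\lceil M/2K\rceil\sim1/K$. If $K/2<|k_j|\le\min\{K,M\}$, then $|k_j|y_K\in[\frac\pi4,\pi]$, so $|e^{ik_jy_K}-1|\gtrsim1$. Hence
\[
P_Kw=\sum_{j=1}^d\mathsf m_jP_KD_{y_Ke_j}w
\]
for multipliers $\mathsf m_j$ with bounded symbols. Note that $w^\hi$ consists of at most three such pieces, and that $\Gamma^{1+2/\rho}=h^{-s_1}$. We apply \eqref{transfer} with \eqref{lin}, and also with the bound given by \eqref{sampling} and H\"older's inequality in time. This yields
\begin{align*}
\|P_Kw\|_{L^\rho(I;L^\infty_h)}&\ls\min\{K^{s_1},|I|^{1/\rho}K^{d/2}\}K^{-\sigma}\|w\|_{X^\sigma(I)}\qquad(1\le K\le K_h),\\
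\Gamma^{2/\rho}\|w^\hi\|_{L^q(I;L^q_h)}&\ls\min\{h^{-s_1},|I|^{1/q}\Gamma^{2/\rho}h^{-d/2}\}h^\sigma\|w\|_{X^\sigma(I)}.
\end{align*}
If $s_1<\sigma$, we take weighted geometric means, with a small weight on the second entries, and sum over $K$.

In the critical case the second line already bounds $w^\hi$. For the low frequencies, write $w^\lo=\mathsf m_0w+\sum_j\mathsf m_jh^{-1}D_{he_j}w$, with symbols of size $O(\langle k\rangle^{-1})$ supported in $|k|_\infty\le K_h$. Then apply \eqref{transfer} with the second estimate of Proposition \ref{prop:crit}.
\end{proof}

\subsection{Local theory}
Let $\delta_0>0$ be a small constant, independent of $h$. We say that $I$ is \emph{good} for a solution $u_h$ of \eqref{DNLS} if $|I|+\|u_h\|_{Z(I)}^\rho\le\delta_0$.

\begin{proposition}\label{prop:local}
\textup{(i)} If $I$ is good for $u_h$ and $v_h$, then for $0<r\le1$,
\[
\|u_h-v_h\|_{X(I)}\le2\|u_h(t_0)-v_h(t_0)\|_{L^2_h},\qquad\|u_h\|_{X^r(I)}\le2\|u_h(t_0)\|_{B^r_h}.
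\]
\textup{(ii)} For every $A>0$ there is $\delta(A)>0$, independent of $h$, with the following property. If $\|u_h(t_0)\|_{B^\sigma_h}\le A$, then $I$ is good for $u_h$ provided that
\[
\begin{cases}|I|\le\delta(A)&\text{in the subcritical case},\\
|I|^{1/4}+\|e^{i(t-t_0)\Delta_h}u_h(t_0)\|_{Z(I)}\le\delta(A)&\text{in the critical case}.\end{cases}
\]
\end{proposition}

\begin{proof}
(i) Let $w=u_h-v_h$. By Lemma \ref{lem:pot},
\begin{equation}\label{diff}
\|w-e^{i(t-t_0)\Delta_h}w(t_0)\|_{X(I)}\ls\big(|I|+\|u_h\|_{Z(I)}^\rho+\|v_h\|_{Z(I)}^\rho\big)\|w\|_{X(I)}.
\end{equation}
All the norms are finite, so the first bound follows when $\delta_0$ is small. The second follows by applying the first with $v_h=0$ and with $v_h=u_h(t,\cdot+y)$.

(ii) For $t\in I$ let $z(t)=\|u_h\|_{Z([t_0,t])}$. This is a continuous function with $z(t_0)=0$. Write $\delta=\delta(A)$, and suppose that $[t_0,t]$ is good. In the subcritical case, (i) and Lemma \ref{lem:Z} give $z(t)\ls\delta^\theta A$. In the critical case we apply Lemma \ref{lem:Z} to $u_h-e^{i(t-t_0)\Delta_h}u_h(t_0)$, and estimate the $X^1$ norm of this function by \eqref{diff} with the same choices of $v_h$ as above. This gives
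\[
z(t)\le\delta+CA\big(\delta^4+z(t)^4\big).
\]
If $\delta$ is small in terms of $A$, a continuity argument shows that $z(t_1)\ls\delta^\theta A$ in the first case and $z(t_1)\le2\delta$ in the second. Hence $I$ is good.
\end{proof}

\section{Proof of the continuum limits}\label{sec:limit}

Write $u=U(t)u_0$, $u_h=U_h(t)d_hu_0$ and $e=u_h-J_hu$. By Lemma \ref{lem:disc},
\begin{equation}\label{reduce}
\|e(0)\|_{L^2_h}\ls h^{s/2}\|u_0\|_{H^s},\qquad\cE_h(t;u_0)\ls\|e(t)\|_{L^2_h}+h^{s/2}\|u(t)\|_{H^s}.
\end{equation}
It therefore suffices to estimate $e$. We say that $I$ is good for $u$ if $|I|+\|u\|_{L^\rho(I;L^\infty)}^\rho\le\delta_0$.

\begin{lemma}\label{lem:step}
If $I$ is good for both $u$ and $u_h$, then
\[
\|e\|_{L^\infty(I;L^2_h)}\ls\|e(t_0)\|_{L^2_h}+h^{s/2}\|u\|_{L^\infty(I;H^s)}.
\]
\end{lemma}

\begin{proof}
The two equations give
\[
(i\partial_t+\Delta_h)e=\lambda\big(F(u_h)-F(J_hu)\big)+\lambda\big(F(J_hu)-J_hF(u)\big)+\big(J_h\Delta u-\Delta_hJ_hu\big).
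\]
The first term is pointwise $O((|u_h|^a+\|u(t)\|_{L^\infty}^a)|e|)$. By Lemma \ref{lem:pot}, its $\cN(I)$ norm is $O(\delta_0\|e\|_{X(I)})$, and it can be absorbed. By \eqref{d2} and \eqref{d3}, the other two terms are $O(h^{s/2}\|u\|_{L^\infty(I;H^s)})$ in $L^1(I;L^2_h)$.
\end{proof}

In Theorem \ref{thm:main} we may assume that $h$ is small, since the error is bounded by conservation of mass.

\subsection{Proof of Theorem \ref{thm:main} in the subcritical case}
Let $A=1+\sup_{[0,T]}\|u\|_{B^\sigma}$. Divide $[0,T]$ into intervals $I_j=[t_j,t_{j+1}]$ which are good for $u$ and have length at most $\delta(A)$. By Proposition \ref{prop:NLS}, their number depends only on $T$ and $\sup_{[0,T]}\|u\|_{H^s}$. We show by induction that, for small $h$,
\[
\|u_h(t_j)\|_{B^s_h}\le C_j,\qquad\|e(t_j)\|_{L^2_h}\le C_jh^{s/2}.
\]
This holds for $j=0$. If it holds for $j$, then \eqref{interp} gives $\|e(t_j)\|_{B^\sigma_h}=O(h^{(s-\sigma)/2})$. Thus $\|u_h(t_j)\|_{B^\sigma_h}\le A$ for small $h$, and $I_j$ is good for $u_h$ by Proposition \ref{prop:local}(ii). Proposition \ref{prop:local}(i) with $r=s$ and Lemma \ref{lem:step} now give both bounds on all of $I_j$, with a new constant. We conclude by \eqref{reduce}.\qed

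\subsection{Proof of Theorem \ref{thm:main} in the critical case}
The set $\mathcal C=u([0,T])$ is compact in $H^1$. So for every $\mu>0$ there is $L$ such that
\begin{equation}\label{compact}
\|f-P_{\le L}f\|_{H^1}\le\mu\qquad\text{for all }f\in\mathcal C.
\end{equation}
Let $A=1+\sup_{f\in\mathcal C}\|f\|_{B^1}$. When $K_h\ge L$, the function $d_hP_{\le L}f$ has spectrum in $[-L,L]^3$ and no high-frequency part. Lemma \ref{lem:Z} and Bernstein's inequality then give
\[
\|e^{it\Delta_h}d_hf\|_{Z([0,\tau])}\ls\mu+\tau^{1/4}L^{1/2}A\qquad(f\in\mathcal C).
\]
We can therefore divide $[0,T]$, independently of $h$, into intervals $I_j=[t_j,t_{j+1}]$ which are good for $u$ and satisfy, for all small $h$,
\begin{equation}\label{partition}
|I_j|^{1/4}+\|e^{i(t-t_j)\Delta_h}d_hu(t_j)\|_{Z(I_j)}\le\tfrac12\delta(A).
\end{equation}

Put $v=d_hu$ and $w=u_h-v$. We show by induction that, as $h\to0$,
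\begin{equation}\label{ind}
\|e(t_j)\|_{L^2_h}=O(\sqrt h),\qquad\|w(t_j)\|_{H^1_h}=o(1).
\end{equation}
This holds for $j=0$. Assume it for $j$. By \eqref{partition}, Lemma \ref{lem:Z} and Proposition \ref{prop:local}(ii), the interval $I_j$ is good for $u_h$ when $h$ is small. Proposition \ref{prop:local}(i), Lemma \ref{lem:step} and \eqref{d2} show that, uniformly on $I_j$,
\begin{equation}\label{known}
\|e\|_{L^2_h}+\|w\|_{L^2_h}=O(\sqrt h),\qquad\|w\|_{H^1_h}=O(1).
\end{equation}

It remains to improve the last bound to $o(1)$. Let $E$ be the energy of \eqref{NLS}. The functionals $E$ and $E_h\circ d_h$ are Lipschitz on bounded subsets of $H^1$, uniformly in $h$. Moreover, $E_h(d_hf)\to E(f)$ uniformly on bounded sets of trigonometric polynomials of a fixed degree. By \eqref{compact}, the convergence is uniform on $\mathcal C$. Since both equations conserve their energies,
\[
E_h(u_h(t))-E_h(v(t))=E_h(d_hu_0)-E_h(d_hu(t))=o(1)
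\]
uniformly in $t$. On the other hand, this difference equals
\[
\tfrac12\|\nabla_hw\|_{L^2_h}^2+\operatorname{Re}\langle\nabla_hv,\nabla_hw\rangle_{L^2_h}+O\big(\||v|^5w\|_{L^1_h}+\|w\|_{L^6_h}^6\big).
\]
The two terms that contain $v$ are $o(1)$, uniformly on $I_j$. Indeed, by \eqref{compact}, \eqref{known} and the Sobolev inequality, replacing $v$ by $d_hP_{\le L}u$ changes them by $O(\mu)$. After this replacement they are $O_L(\|w\|_{L^2_h})$, by summation by parts and Bernstein's inequality. Hence
\[
\|w(t)\|_{H^1_h}^2\le C\|w(t)\|_{H^1_h}^6+o(1)\qquad\text{uniformly on }I_j.
\]
The function $\|w(t)\|_{H^1_h}$ is continuous in $t$ and is $o(1)$ at $t_j$, so it is $o(1)$ on all of $I_j$. This proves \eqref{ind} for $j+1$. The theorem follows from \eqref{known} and \eqref{reduce}.\qed

\subsection{Proof of Theorem \ref{thm:global}}
By time reversal we may assume that $t\ge0$. In (i) we have $s_*<1$. Conservation of mass and energy, together with the Gagliardo--Nirenberg inequality when $\lambda=-1$, gives
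\[
\sup_t\big(\|u(t)\|_{H^1}+\|u_h(t)\|_{H^1_h}\big)\le C(\|u_0\|_{H^1}).
\]
By Propositions \ref{prop:local} and \ref{prop:NLS}, the solution $u$ is global, and every interval of a fixed length $\tau=\tau(\|u_0\|_{H^1})$ is good for both $u$ and $u_h$. Iterating Lemma \ref{lem:step} gives $\|e(t)\|_{L^2_h}\le C^{1+t/\tau}\sqrt h$, and \eqref{reduce} proves (i). Part (ii) follows from Theorem \ref{thm:main}, because $T^*=\infty$ by Proposition \ref{prop:NLS}.\qed

\section{Optimality}\label{sec:opt}

\begin{proof}[Proof of Theorem \ref{thm:opt}\textup{(i)}]
Fix a small $\mu>0$, and let $\mathcal B$ be the closed ball of radius $R$ in $H^s$. By Lemma \ref{lem:Z} and Propositions \ref{prop:local} and \ref{prop:NLS}, we can choose $R$ and $T$ so small that all data in $\mathcal B$ satisfy
\[
T+\|u\|^\rho_{L^\rho([0,T];L^\infty)}+\|u_h\|_{Z([0,T])}^\rho\le\mu.
\]
Let $\varphi,\varphi+\psi\in\mathcal B$ and $0\le t\le T$. By Duhamel's formula and \eqref{diff},
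\begin{equation}\label{nearlin}
\begin{aligned}
\|U(t)(\varphi+\psi)-U(t)\varphi-e^{it\Delta}\psi\|_{L^2}&\ls\mu\|\psi\|_{L^2},\\
\|U_h(t)d_h(\varphi+\psi)-U_h(t)d_h\varphi-e^{it\Delta_h}d_h\psi\|_{L^2_h}&\ls\mu\|\psi\|_{L^2}.
\end{aligned}
\end{equation}
In particular, the sets
\[
\mathcal A_n=\{\varphi\in\mathcal B:\cE_h(t;\varphi)\le n\beta(h)\text{ for all }h\text{ and all }t\in[0,T]\}
\]
are closed. We must show that they have empty interior.

Suppose that $\mathcal A_n$ contains a ball centred at $\varphi$. Let $k=\lfloor(12\pi/(Th^2))^{1/4}\rfloor$ and $\psi=ck^{-s}e^{ikx_1}$, where $c>0$ is so small that $\varphi+\psi\in\mathcal A_n$ for all small $h$. As $h\to0$ we have $T(k^2-\omega(k))\to\pi$ and $hk\to0$. Therefore
\[
\|p_he^{iT\Delta_h}d_h\psi-e^{iT\Delta}\psi\|_{L^2}=(2+o(1))\|\psi\|_{L^2}.
\]
By \eqref{nearlin}, it follows that $2n\beta(h)\ge(2-C\mu-o(1))\|\psi\|_{L^2}\gtrsim h^{s/2}$. This contradicts the assumption on $\beta$.
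\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}\textup{(ii)}]
Stability for $s>s_*$ is contained in Proposition \ref{prop:local}.

Let $s<\frac12$, and let $g$ be the function \eqref{stripe}. Since $|g|$ takes only the values $0$ and $1$, we have the exact solutions
\[
U_h(t)(Ag)=Ae^{-it(4h^{-2}+\lambda A^a)}g\qquad(A>0).
\]
For $A\sim h^{s-1/2}$ the data are bounded in $H^s_h$. Differentiating in $A$, we see that the Lipschitz constant of $U_h(t)$ is at least $atA^a$. This tends to infinity as $h\to0$.

For $s<s_c$ we use the decoherence argument of \cite{CCT}. Let the data equal $A\sim h^{s-1}$ at the origin and vanish elsewhere. They are bounded in $H^s_h$, and $A^ah^2\to\infty$. By conservation of mass, $z(t)=u_h(t,0)$ satisfies $i\dot z=\lambda F(z)+O(Ah^{-2})$. For $t\le ch^2$ this gives first $|z|=A(1+O(th^{-2}))$, and then
\[
z(t)=Ae^{-i\lambda A^at}+O\big(Ath^{-2}(1+A^at)\big).
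\]
Fix a large $L$, and take $t=LA^{-a}$. Then $t\to0$ and the error term is $o(A)$. Compare the amplitudes $A$ and $A(1+\pi/L)^{1/a}$. The data differ by $O(A/L)$ at the origin, while the solutions differ there by at least $A$ at time $t$, for small $h$. So the Lipschitz constant is $\gtrsim L$, and $L$ is arbitrary.
\end{proof}

\appendix

\section{Well-posedness of NLS on the torus}\label{app}

We record the continuum theory in the form used above. The argument is the standard one of \cite{BGT}.

\begin{proposition}\label{prop:NLS}
Assume \eqref{cases}. Each $u_0\in H^s(\T^d)$ has a unique maximal solution
\[
u\in C([0,T^*);H^s)\cap L^\rho_{\mathrm{loc}}([0,T^*);L^\infty).
\]
It conserves mass, and it conserves energy if $s=1$. Given $\mu>0$, there is $\tau>0$ such that $T^*>\tau$ and $\|u\|_{L^\rho([0,\tau];L^\infty)}\le\mu$. In the subcritical case $\tau$ is uniform on bounded sets of data. In the critical case it is uniform on compact sets and on a small ball about the origin, and $T^*=\infty$ if $\lambda=1$.
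\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:Z} to free solutions whose data are a fixed trigonometric polynomial, and let $h\to0$. By density we get
\[
\|e^{it\Delta}f\|_{L^\rho(I;L^\infty)}\ls|I|^\theta\|f\|_{H^s}.
\]
Since $0<s\le1$, the description of $H^s$ by differences gives $\|F(f)\|_{H^s}\ls\|f\|_{L^\infty}^a\|f\|_{H^s}$.

Let $\|u_0\|_{H^s}\le R$ and $I=[0,\tau]$. The set
\[
\{u:\|u\|_{L^\infty(I;H^s)}\le2R,\ \|u\|_{L^\rho(I;L^\infty)}\le\mu\}
\]
is complete for the metric of $L^\infty(I;L^2)$. On this set the Duhamel term is $O(\mu^aR)$ in $L^\infty_tH^s$ and $O(\tau^\theta\mu^aR)$ in $L^\rho_tL^\infty$, and its Lipschitz constant is $O(\mu^a)$. Recall that $a=4$ when $\theta=0$. Hence the Duhamel map is a contraction of the set, provided that $\mu$ and then $\tau$ are small and $\|e^{it\Delta}u_0\|_{L^\rho(I;L^\infty)}\le\mu/2$. The last condition holds with the uniformity stated. Since $F(u)\in L^1_tH^s$, the solution is continuous in $H^s$. Uniqueness follows from Gr\"onwall's inequality in $L^2$, and the conservation laws follow from Duhamel's formula as in \cite{Oz}.

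Finally let $d=3$, $p=5$ and $\lambda=1$. Ionescu and Pausader \cite{IP} proved that every $u_0\in H^1(\T^3)$ has a global solution in $C(\R;H^1)$, which is unique in the function space introduced in \cite{HTT}. That space contains every solution with $F(u)\in L^1_tH^1$, so their solution coincides with $u$ on $[0,T^*)$. If $T^*$ were finite, then $u([0,T^*))$ would be precompact in $H^1$, and $u$ could be continued beyond $T^*$.
\end{proof}

\end{document}
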